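# Mass bounds and curvature-minimizing varifolds in manifolds without totally geodesic submanifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian $n$-manifold without boundary, isometrically embedded in $\mathbb R^S$. Let $K\subset M$ be compact and let $2\le m<n$. Denote by $CV_m(K)$ the class of integral curvature $m$-varifolds, in the sense of Hutchinson [H], supported in $K$. We write $|V|$ for the mass, $A$ for the second fundamental form relative to $M$, and
$$E_p(V)=\int|A|^p\,dV .$$
An integrand $F(x,P,q)\ge0$ is *admissible* if it is continuous, is convex and superlinear in $q$, and vanishes exactly at $q=0$.

### Previous results

Mondino [Mo, Theorem 1.3] proved that, for admissible $F\ge c|q|^p$ with $p>m$, at least one of the following holds:

* **(a)** $K$ carries a nonzero, possibly non-rectifiable, $m$-varifold with null second fundamental form;
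* **(b)** $\int F(x,P,A)\,dV$ attains its minimum on $CV_m(K)\setminus\{0\}$.

The proof rests on a mass bound that holds when (a) fails. Mondino asked whether (a) is rare [Mo, Remark 7.9]. Smooth totally geodesic $m$-submanifolds are indeed rare: a generic metric has none (Murphy–Wilhelm [MW], Lytchak–Petrunin [LP]).

Bangert and Kuwert [BK] proved $\operatorname{area}\le C\int|A|^2$ for complete smooth immersed *surfaces* in a closed manifold that contains no complete totally geodesic surface. They note that supercritical exponents are easier for immersions, by the graph representations of Langer and Breuning. They also point out that the relation between (a) and totally geodesic immersions is unclear. See [KZ] for a recent account of these mass bounds. For $m=2$ and $n=3$, smooth minimizing spheres are obtained in [KMS] and [BK].

### New results

Call a nonzero $m$-varifold *laminar* if it has null second fundamental form and its support in the Grassmann bundle is a union of Gauss lifts of complete, smooth, totally geodesic immersed $m$-manifolds. Our hypothesis is

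$$K\text{ carries no laminar }m\text{-varifold.}\tag{H}$$

It holds whenever (a) fails. It also holds whenever $K$ contains no complete totally geodesic immersed $m$-manifold, and hence for generic metrics.

**Theorem A (existence).** *Assume (H) and $\operatorname{int}K\neq\emptyset$.*

1. *Let $F$ be admissible, with $F/|q|^m\to\infty$ uniformly as $|q|\to\infty$. Then $\int F(x,P,A)\,dV$ attains a positive minimum on $CV_m(K)\setminus\{0\}$, and minimizers are indecomposable.*
2. *The same holds for the critical energy $E_m$ if its infimum is less than $m^{m/2}|\mathbb S^m|$. This is the case if the scalar curvature is positive at some point of $\operatorname{int}K$.*
3. *For all $p>1$ and $v>0$, the energy $E_p$ attains a positive minimum on $\{V\in CV_m(K):|V|\ge v\}$.*

For a curvature varifold with boundary in the sense of Mantegazza [Ma], put $I(V)=E_1(V)+|\partial V|$.

**Theorem B (mass bounds).** *Assume (H). There is a constant $C$ such that:*

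1. *$|V|\le C\,E_2(V)$ for all $V\in CV_m(K)$.*
2. *$|V|\le C\big(I(V)^{m/(m-1)}+I(V)^2\big)$ for all integral curvature $m$-varifolds with boundary supported in $K$.*

*Consequently, on $CV_m(K)$,*
$$|V|\le C_pE_p\quad(p\ge2),\qquad |V|\le C_p\big(E_p+E_p^{2/(2-p)}\big)\quad(1\le p<2).$$

**Theorem C (complete immersions).** *The set $K$ contains no complete totally geodesic immersed $m$-manifold if and only if there is $C$ such that $\operatorname{vol}(\Sigma)\le C\int_\Sigma|A|^2$ for every complete immersed $m$-manifold $\Sigma$ in $K$.*

**Theorem D (the exponent 2 is optimal).** *If $M$ is closed and $1\le p<2$, then*
$$\inf\{E_p(V)/|V|:\ 0\ne V\in CV_m(M)\}=0 .$$
*Moreover, alternative (a) holds for $K=M$ on every closed manifold.*

Thus Mondino's question has a negative answer for closed manifolds, and his dichotomy never yields a minimizer when $K=M$ is closed. Theorem A contains his existence statement, applies to generic closed manifolds, and reaches $p=m$.

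Theorems B and C extend the Bangert–Kuwert bound to every dimension and to varifolds. The exponent remains $2$, which is below the scale-invariant exponent when $m\ge3$. By Theorem D it cannot be lowered in B(1). We do not treat the mean curvature functional of [Mo], and we prove no new regularity for minimizers.

The idea is the following. Totally geodesic submanifolds correspond to the integral manifolds of a distribution on the Grassmann bundle. A diffuse varifold with $A=0$ can live where this distribution is not involutive. We show in two ways (§3 and §4) that integral varifolds with small curvature have little mass there.

## 2. Preliminaries

### Curvature varifolds

Identify planes with their orthogonal projections. An integral varifold $V$ supported in $K$ is a *curvature varifold with boundary* if there are $B\in L^1(V)$ and a finite vector measure $\partial V$ such that, for all $C^1$ functions $\phi(x,P)$,
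$$\int\big(P_{ij}D_j\phi+B_{ijk}D^*_{jk}\phi+B_{jij}\phi\big)\,dV=-\int\phi\,d(\partial V)_i .\tag{1}$$
Here $D^*$ denotes differentiation in $P$. The class $CV_m(K)$ is the case $\partial V=0$.

One has $B_{ijk}=A_{ij}^k+A_{ik}^j+B^0_{ijk}(x,P)$, where $B^0$ is smooth and depends only on the embedding of $M$ [Mo, Remark 2.6]. A general varifold has *null second fundamental form* if it satisfies (1) with $B=B^0$ and $\partial V=0$.

Let $\bar A$ and $\bar H$ denote the second fundamental form and mean curvature in $\mathbb R^S$. Then $|\bar A|\le|A|+C$. We use three known facts.

**(F1)** Almost all of $V$ is covered by countably many $C^2$ submanifolds $\Sigma_i$ whose tangent planes and second fundamental forms agree almost everywhere with those of $V$ ([Me1], together with [Ma]). Projecting to $M$, we may take $\Sigma_i\subset M$.

**(F2)** $|V|^{(m-1)/m}\le C\big(\int|\bar H|\,dV+|\partial V|\big)$ [Al, §7]. If $\partial V=0$ and $f=f(x,P)$ is $C^1$, then (1) makes $f$ weakly differentiable on $V$, and [Me2, §10] gives
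$$\|f\|_{L^{m/(m-1)}(V)}\le C\int\big(|\nabla f|+|f||\bar H|\big)\,dV .$$

**(F3)** Let $F$ be admissible. A sequence in $CV_m(K)$ with bounded mass and bounded $\int F$ subconverges in $CV_m(K)$, and $\int F$ is lower semicontinuous ([Al, 6.4], [H, 5.3.2]).

Tangential derivatives of functions of $(x,P)$ are computed along $x\mapsto(x,T_x\Sigma_i)$. Since $\bar H\perp P$, identity (1) gives
$$\int\operatorname{div}X\,dV=-\int X\cdot d\partial V\qquad\text{for $C^1$ fields with }X(x,P)\in P.\tag{2}$$

### The horizontal distribution

Let $G$ be the bundle of $m$-planes in $TM$. Let $\mathcal D_{(x,P)}\subset T_{(x,P)}G$ be the Levi-Civita horizontal lift of $P$. The $m$-dimensional integral manifolds of $\mathcal D$ are exactly the Gauss lifts of totally geodesic submanifolds. Let $\mathcal N\subset G$ be the open set of points at which $\mathcal D$ is not involutive.

Take a chart of $M$ onto $\mathbb R^n$ and let $z=(z^1,\dots,z^m)$ be its first $m$ coordinates. The planes on which $dz$ is injective are graphs of linear maps. They form a chart $Y\cong\mathbb R^d$ of $G$ whose first $m$ coordinates are $z$. Such charts cover $G$. We call the level sets of $z$ in $Y$ *fibres*. Constants may depend on the compact subset of $Y$ in use, but never on $V$.

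Let $\tau_a(x,P)\in P$ be the basis dual to $dz^a$, and put $J=|\tau_1\wedge\dots\wedge\tau_m|^{-1}$. Let $X_a$ be the horizontal lift of $\tau_a$. Since $dz([X_a,X_b])=0$, the set $Y\setminus\mathcal N$ is the common zero set of the brackets $[X_a,X_b]$.

Given $V$, let $v_a$ be the derivative of the Gauss lift of $\Sigma_i$ in the direction $\tau_a$. Then
$$dz(v_a-X_a)=0,\qquad|v_a-X_a|\le C|A| .\tag{3}$$
Put $\mu=JV$ on $Y$. On $\Sigma_i$ we have $\tau_a=\partial/\partial z^a$, and the volume element is $J^{-1}dz$. So (2), with $X=\phi J\tau_a$, reads
$$\int d\phi(v_a)\,d\mu=-\int\phi J\tau_a\cdot d\partial V,\qquad\phi\in C^1_c(Y).\tag{4}$$

By the area formula, $\mu=\int\nu_z\,dz$. For almost every $z$, the measure $\nu_z$ is a locally finite sum of atoms in the fibre over $z$, **each of weight at least 1**. We write
$$\widehat\varphi(z)=\int\varphi\,d\nu_z .$$

Given $\xi_0\in\mathcal N$, we can renumber the $z^a$ and choose a linear function $t$ on $Y$, an open ball $D\ni\xi_0$, and a cutoff $\kappa$ with
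$$[X_1,X_2]\,t\ge2\ \text{ on }\overline D,\qquad\kappa\in C_c^\infty(D;[0,1]),\qquad\kappa(\xi_0)=1.\tag{5}$$

The next lemma is a form of the theorems of Frobenius and Cartan.

**Lemma 1.** *Let $Z\subset G\setminus\mathcal N$ be compact. Suppose that in each chart $Z$ is invariant under the local flows of $X_w=\sum w_aX_a$, $w\in\mathbb R^m$. Then $Z$ is a union of Gauss lifts of complete totally geodesic immersions.*

*Proof.* Fix $\xi\in Z$. For small $w$, let $u(w)\in Z$ be the image of $\xi$ under the time-one flow of $X_w$. The vector
$$\zeta(s)=\partial_{w_a}[u(sw)]-sX_a(u(sw))$$
satisfies $\zeta(0)=0$ and $\zeta'=DX_w\,\zeta+s[X_a,X_w]$. The bracket vanishes on $Z$, so $\zeta=0$. Hence $\partial_au=X_a(u)$, and $u$ parametrizes an integral manifold of $\mathcal D$ contained in $Z$.

Every $m$-dimensional integral manifold through $\xi$ is tangent to the fields $X_w$, so it coincides with this one near $\xi$. These pieces therefore glue to connected immersed leaves in $Z$. Give each leaf the metric pulled back from $M$. By compactness of $Z$, there is $\epsilon>0$ such that every closed intrinsic $\epsilon$-ball in a leaf is compact. So the leaves are complete. ∎

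**Lemma 2.** *Suppose $V_k\ne0$ are supported in $K$ and $I(V_k)/|V_k|\to0$. Then a subsequence of $V_k/|V_k|$ converges to a varifold $W$ of mass one with null second fundamental form. If $\operatorname{spt}W\cap\mathcal N=\emptyset$, then $W$ is laminar.*

*Proof.* For the first assertion, divide (1) by $|V_k|$ and pass to the limit. In the same way, (3) and (4) give $\int X_w\phi\;J\,dW=0$ for all $\phi\in C_c^1(Y)$. So the local flow of $X_w$ preserves $JW$, and hence preserves $\operatorname{spt}W$. Apply Lemma 1. ∎

## 3. A Stokes formula and the $L^2$ estimate

The following formula plays the role of the Codazzi equation. Stokes' theorem for Lipschitz $Q$-valued graphs is due to Almgren; see [DS]. Here the derivatives are only square integrable, and the number of sheets need not be bounded.

**Proposition 3.** *Let $V\in CV_m(K)$ with $E_2(V)<\infty$. For every smooth compactly supported $1$-form $\omega$ on $Y$,*
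$$\int d\omega(v_1,v_2)\,d\mu=0 .$$

*Proof.* Regard $\omega$ as a map $Y\to Y^*$. Let $U_r$ be the open $r$-neighbourhood of $\operatorname{spt}\omega$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$.

**Step 1: Sobolev functions of $z$.** Test (4) with the product of a function of $z$ and $\varphi\in C_c^\infty(Y)$. This shows that $\widehat\varphi\in W^{1,1}(\mathbb R^m)$, with compact support, and that
$$\partial_a\widehat\varphi=\int d\varphi(v_a)\,d\nu_z .$$
Choose $\zeta\in C_c^\infty(Y;[0,1])$ equal to $1$ on $U_1$, and set
$$N=\widehat{\zeta^2},\qquad e(z)=\int_{\operatorname{spt}\zeta}\sum_a|v_a|^2\,d\nu_z .$$
Then $e\in L^1$ by (3), and $|\nabla N|\le C\sqrt{Ne}$. For $\varphi\in C_c^\infty(U_1)$ we have $|\widehat\varphi|\le C_\varphi N$ and $|\nabla\widehat\varphi|\le C_\varphi\sqrt{Ne}$. Since weights are at least $1$, the set $U_1$ contains at most $N$ atoms, and $|v_a|\le\sqrt e$ at each of them.

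Fix an integer $L\geq1$ and put $\sigma=\chi(N/L)$. Write $\{f,h\}=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h$. Let $c$ be a smooth function of finitely many $\widehat{\varphi_i}$, with $\varphi_i\in C_c^\infty(U_1)$. By the chain rule and the bounds above, $\sigma c\in W^{1,2}_{\rm loc}$. Moreover,
$$\int\{\sigma c,\widehat\varphi\}\,dz=0\qquad\text{for }\varphi\in C_c^\infty(U_1).\tag{6}$$
Indeed, the integrand is unchanged if we replace $\widehat\varphi$ by $\chi(N/(4L))\widehat\varphi$. This function lies in $W^{1,2}$ and has compact support, so the Jacobian integrates to zero.

**Step 2: choosing a scale.** Let $0<\epsilon<1/100$. Take a smooth lattice partition of unity $(\rho_\alpha)$ on $Y$ with $\operatorname{spt}\rho_\alpha\subset B_\epsilon(\alpha)$ and $\sum|d\rho_\alpha|\le C/\epsilon$. Define
$$\eta_\epsilon=\chi\Big(\sum\widehat{\rho_\alpha}\,\widehat{\rho_\beta}\Big),$$
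where the sum is over lattice points $\alpha,\beta\in U_{1/2}$ with $3\epsilon\le|\alpha-\beta|\le13\epsilon$.

Call $z$ *$\epsilon$-separated* if no two atoms of $\nu_z$ in $U_{1/4}$ have distance in $[5\epsilon,11\epsilon]$. Then:

* If $z$ is not $\epsilon$-separated, the sum is at least $1$. So $\eta_\epsilon=0$ and $\nabla\eta_\epsilon=0$.
* If no two atoms in $U_1$ have distance in $[\epsilon,15\epsilon]$, the sum is $0$. So $\eta_\epsilon=1$ and $\nabla\eta_\epsilon=0$.
* On $\{N\le L\}$ we have $|\nabla\eta_\epsilon|\le C_L\sqrt e/\epsilon$.

For $0\le j\le L^2$ put
$$\epsilon_j=20^{-j}\epsilon,\qquad\psi_j=\eta_{\epsilon_j}\prod_{i<j}(1-\eta_{\epsilon_i}).$$
Where $N\le L$, the atoms in $U_1$ determine at most $L^2$ distances. One of the $L^2+1$ disjoint intervals $[\epsilon_j,15\epsilon_j]$ therefore contains none of them. Hence, on $\{N\le L\}$,
$$\sum_j\psi_j=1,\qquad\sum_j\nabla\psi_j=0,\qquad|\nabla\psi_j|\le C_L\sqrt e/\epsilon.\tag{7}$$
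Also, $\psi_j$ and $\nabla\psi_j$ vanish unless $z$ is $\epsilon_j$-separated.

**Step 3: averaging over clusters.** Fix $k\in C_c^\infty(B_9;[0,1])$ equal to $1$ on $B_7$. Fix a smooth positive function $q$ on $\mathbb R$ with $q(s)=s$ for $s\ge\frac12$. Using the lattice and the partition of unity at scale $\epsilon_j$, define
$$k_\alpha(y)=k\Big(\frac{y-\alpha}{\epsilon_j}\Big),\qquad c^j_\alpha=\frac{\widehat{k_\alpha\omega}}{q(\widehat{k_\alpha})}\in Y^*,\qquad h^j_\alpha=\widehat{\rho_\alpha y}\in Y .$$
The function $c_\alpha^j$ vanishes identically unless $\alpha\in U_{9\epsilon_j}$.

For an atom $y$, let $\langle\cdot\rangle_j(y)$ denote the $\nu_z$-average over $B_{5\epsilon_j}(y)$. If $z$ is $\epsilon_j$-separated and $y\in\operatorname{spt}\rho_\alpha$, then
$$c_\alpha^j=\langle\omega\rangle_j(y),\qquad\partial_ac^j_\alpha=\langle D_{v_a}\omega\rangle_j(y).\tag{8}$$
To see this, suppose first that $y\in U_{10\epsilon_j}$. Then the atoms in $\operatorname{spt}k_\alpha$ are exactly those in $B_{5\epsilon_j}(y)$, and at these atoms $k_\alpha=1$ and $dk_\alpha=0$. If $y\notin U_{10\epsilon_j}$, all terms in (8) vanish.

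Pair $Y^*$ with $Y$ and set
$$T_\epsilon=\sum_{j,\alpha}\{\sigma\psi_jc^j_\alpha,h^j_\alpha\}.$$
By (6), $\int T_\epsilon\,dz=0$. We have $\partial_ah^j_\alpha=\int(\rho_\alpha v_a+d\rho_\alpha(v_a)\,y)\,d\nu_z$. The right sides of (8) do not depend on $\alpha$, while $\sum\rho_\alpha=1$ and $\sum d\rho_\alpha=0$. Together with (7), this gives
$$T_\epsilon=\int\big(\Xi_1(v_2)-\Xi_2(v_1)\big)\,d\nu_z,$$
where
$$\Xi_a=(\partial_a\sigma)\,\omega+\sum_j\Big[\partial_a(\sigma\psi_j)\big(\langle\omega\rangle_j-\omega\big)+\sigma\psi_j\langle D_{v_a}\omega\rangle_j\Big].$$

**Step 4: limits.** We have $|\langle\omega\rangle_j-\omega|\le C\epsilon$. So (7) gives $|\Xi_a|\le C_L\sqrt e$. Since $\Xi_a$ vanishes outside $U_1$ and where $N>L$, it follows that $|T_\epsilon|\le C_Le$, uniformly in $\epsilon$.

For almost every $z$ there are finitely many atoms in $U_1$. So for small $\epsilon$ every relevant average is taken over a single atom, and $\Xi_a=(\partial_a\sigma)\omega+\sigma D_{v_a}\omega$. By dominated convergence,
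$$\int\sigma\,d\omega(v_1,v_2)\,d\mu=-\int\big(\partial_1\sigma\;\omega(v_2)-\partial_2\sigma\;\omega(v_1)\big)\,d\mu .$$
The right side is bounded in absolute value by
$$C\int_{\{L/4\le N\le L/2\}}\frac{Ne}{L}\,dz\le C\int_{\{N\ge L/4\}}e\,dz .$$
Let $L\to\infty$. ∎

**Proposition 4.** *For each compact $\Omega\subset\mathcal N$ there is $C_\Omega$ such that $V(\Omega)\le C_\Omega E_2(V)$ for all $V\in CV_m(K)$. Likewise, $\operatorname{vol}(\gamma^{-1}\Omega)\le C_\Omega\int_\Sigma|A|^2$ for every complete immersed $m$-manifold $\Sigma$ with Gauss lift $\gamma$.*

*Proof.* We may assume the energy is finite. By a finite covering, it suffices to bound the integral of $\kappa^2$, with $\kappa$ as in (5). Put
$$\vartheta=dt-\sum_a(X_at)\,dz^a,\qquad\omega=\kappa^2\vartheta .$$
Then $\vartheta(X_a)=0$, so $d\vartheta(X_1,X_2)=-[X_1,X_2]t$. By (3) and (5),
$$|\omega(v_a)|\le C\kappa^2|A|,\qquad d\omega(v_1,v_2)\le-2\kappa^2+C\kappa\big(|A|+|A|^2\big).$$
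Proposition 3 gives $\int\kappa^2\,dV\le C\int(\kappa|A|+|A|^2)\,dV$. Young's inequality finishes the varifold case.

On a complete $\Sigma$, take compactly supported cutoffs $0\le\eta\le1$ with $|\nabla\eta|\le1$ and $\eta\to1$ pointwise. Orient $\gamma^{-1}(Y)$ by $dz$. The classical Stokes theorem, applied to $\eta^2\gamma^*\omega\wedge dz^3\wedge\dots\wedge dz^m$, gives
$$\int_\Sigma\eta^2\kappa^2\le C\int_\Sigma\big(\eta\kappa|A|+|A|^2\big).$$
Absorb the first term on the right and let $\eta\to1$. ∎

## 4. The $L^1$ estimate

**Proposition 5.** *Let $\kappa$ be as in (5) and let $c_0>0$. There are $C$ and $L_0$ with the following property. If $V$ is an integral curvature varifold with boundary in $K$, with $|V|\ge c_0$ and $I=I(V)\le|V|$, then for all $L\ge L_0$,*
$$\frac1{|V|}\int\kappa\,d\mu\le C\Big(L^{-1/(m-1)}+\frac{L\,I}{|V|^{1/2}}\Big).$$

*Proof.* **Step 1: most of the mass lies in fibres with few atoms.** Choose $0\le\zeta\in C_c^\infty(Y)$ equal to $1$ on $D$, and put $N=\widehat\zeta$. By (3) and (4), $N$ is a compactly supported $BV$ function with total variation at most $C(|V|+I)\le C|V|$. The Sobolev inequality gives $\|N\|_{m/(m-1)}\le C|V|$. Therefore
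$$\int_{\{N>L|V|\}}N\,dz\le CL^{-1/(m-1)}|V| .\tag{9}$$

**Step 2: $\mu$ is almost invariant under commutators.** For $\phi\in C_c^1(D)$, let $\|\phi\|_*$ be the sum of the sup norms of $\phi$ and of its gradient *along the fibres*. Since $v_a-X_a$ is tangent to the fibres, (3) and (4) give
$$\Big|\int X_a\phi\,d\mu\Big|\le CI\|\phi\|_* .$$
The flow $\Theta^a_s$ of $X_a$ translates $z$ by $se_a$, so it maps fibres to fibres. Thus $\|\phi\circ\Theta^a_s\|_*\le C\|\phi\|_*$ for small $|s|$. The commutator
$$\Gamma_s=\Theta^2_{-s}\Theta^1_{-s}\Theta^2_s\Theta^1_s=\mathrm{id}+s^2[X_1,X_2]+O(s^3)$$
preserves each fibre. Integrate the preceding estimate along the four flows. For $\phi$ supported in $\operatorname{spt}\kappa$ and $0<s\le s_0$, we get
$$\Big|\int(\phi\circ\Gamma_s-\phi)\,d\mu\Big|\le CsI\|\phi\|_* .\tag{10}$$
After decreasing $s_0$, we also have $s^2\le t(\Gamma_sy)-t(y)\le C_0s^2$ for $y\in D$.

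No $z$-derivative appears in (10). Consequently, the left side is at most $CsI$ for
$$\phi(y)=\kappa(y)\,h(z(y),t(y)),$$
whenever $h$ is measurable, $|h|\le1$, and $h$ is $1$-Lipschitz in its second variable. To see this, mollify $h$. The mollifications converge at every $(z,\tau)$ with $z$ outside a null set. Since $\mu=\int\nu_z\,dz$ and $\Gamma_s$ preserves fibres, dominated convergence applies.

**Step 3: a test function adapted to the atoms.** Take $s=L^{-1}|V|^{-1/2}$. This is at most $s_0$ if $L_0$ is large. If $N(z)\le L|V|$, let $S_z$ be the union of the intervals $[t(y),t(y)+C_0s^2]$ over the atoms $y\in D$ of $\nu_z$. Otherwise let $S_z=\emptyset$. Define
$$h(z,\tau)=\mathcal L^1\big(S_z\cap(-\infty,\tau]\big).$$
There are at most $L|V|$ intervals, so $0\le h\le C_0/L\le1$.

Suppose $N(z)\le L|V|$ and $y\in D$ is an atom. Then $h(z,\cdot)$ has slope one between $t(y)$ and $t(\Gamma_sy)$. Also $|\kappa(\Gamma_sy)-\kappa(y)|\le Cs^2$. Hence
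$$\phi(\Gamma_sy)-\phi(y)\ge s^2\kappa(y)-Cs^2/L .$$
At all other atoms the left side is zero. Integrating and using Step 2, we obtain
$$\int_{\{N\le L|V|\}}\kappa\,d\mu\le C|V|/L+CI/s .$$
Adding (9) proves the proposition. ∎

## 5. Proofs of Theorems B and C

**Proof of B(1).** If the bound fails, there are $V_k\neq0$ with $E_2(V_k)/|V_k|\to0$. Then $E_1(V_k)/|V_k|\to0$, so Lemma 2 provides a limit $W$. By Proposition 4, $W(\mathcal N)=0$. Since $\mathcal N$ is open, $W$ is laminar. This contradicts (H).

**Proof of B(2).** By (F2),
$$|V|^{(m-1)/m}\le C\big(I(V)+|V|\big).\tag{11}$$
We first show $|V|\le C(I+I^2)$. If this fails, there are $V_k$ with $|V_k|>k(I_k+I_k^2)$, where $I_k=I(V_k)$. Then $I_k/|V_k|\to0$ and $I_k/|V_k|^{1/2}\to0$. By (11), $|V_k|\ge c_0>0$.

Let $W$ be the limit given by Lemma 2. Proposition 5 gives $\int\kappa J\,dW\le CL^{-1/(m-1)}$ for all large $L$. So $\xi_0\notin\operatorname{spt}W$, for every $\xi_0\in\mathcal N$. Thus $W$ is laminar, contradicting (H).

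This proves B(2) when $I\ge1$. When $I\le1$, insert $|V|\le CI$ into the right side of (11).

The stated consequences follow from B(1), the bound $|V|\le C(E_1+E_1^2)$, and Hölder's inequality $E_r\le E_p^{r/p}|V|^{1-r/p}$ for $r\le p$. ∎

**Proof of Theorem C.** A complete totally geodesic immersion violates the inequality. For the converse, we combine Proposition 4 with Liouville's theorem and Gronwall's inequality. This use of the last two tools follows [BK, §§2–3].

Changing the metric away from $K$, we may assume $M$ is complete. Let $\mathcal F$ be the bundle of orthonormal $m$-frames of $M$, and let $\pi:\mathcal F\to G$ send a frame to its span. Each $w\in\mathbb R^m$ defines a flow on $\mathcal F$: follow the geodesic with velocity $\sum w_ie_i$ and parallel transport the frame $e$. For a finite word $\mathbf w=(w^1,\dots,w^l)$, let $\Phi^{\mathbf w}$ be the composition of the corresponding time-one maps. The empty word is allowed.

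Consider the open set
$$\mathcal O=\mathcal N\cup\{(x,P)\in G:x\notin K\}.$$
The frames $e$ such that $\pi\Phi^{\mathbf w}(e)\notin\mathcal O$ for every word $\mathbf w$ form a compact set. This set is invariant under $O(m)$ and under all the flows. Let $Z$ be its image in $G$.

Every vector of $\mathcal D$ at a point of $Z$ is the velocity of a smooth curve in $Z$. Nagumo's invariance theorem says that a smooth vector field tangent in this sense to a closed set preserves that set. So Lemma 1 applies to $Z$, and the hypothesis forces $Z=\emptyset$.

By compactness, there are finitely many words $\mathbf w_j$, of lengths $l_j$, and a compact set $\Omega_0\subset\mathcal O$ such that every frame $e$ over $K$ satisfies $\pi\Phi^{\mathbf w_j}(e)\in\Omega_0$ for some $j$. Take a compact neighbourhood of $\Omega_0$ in $\mathcal O$, and let $\Omega$ be its part over $K$. Then $\Omega$ is a compact subset of $\mathcal N$.

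Now let $\Sigma$ be complete and immersed in $K$. Let $\Psi^j_s$, $0\le s\le l_j$, be the intrinsic motion on the orthonormal frame bundle $O(\Sigma)$ defined by $\mathbf w_j$. Each $\Psi^j_s$ preserves the Liouville measure. Viewed in $M$, the moving frame satisfies $\nabla_se_i=A(\dot x,e_i)$. So it solves the equation of the ambient motion up to an error $C|A|$.

By Gronwall's inequality there is $\delta>0$, independent of $\Sigma$, with the following property. If $\int_0^{l_j}|A|^2(\Psi_s^je)\,ds\le\delta$ for all $j$, then $\pi\Psi^j_{l_j}e\in\Omega$ for some $j$. Hence, for every $e\in O(\Sigma)$,
$$1\le\sum_j\Big(\delta^{-1}\int_0^{l_j}|A|^2(\Psi^j_se)\,ds+\mathbf 1_\Omega\big(\pi\Psi^j_{l_j}e\big)\Big).$$
Integrating over $O(\Sigma)$ gives $\operatorname{vol}\Sigma\le C\int_\Sigma|A|^2+C\operatorname{vol}(\gamma^{-1}\Omega)$. Apply Proposition 4. ∎

## 6. Existence of minimizers

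We need a sharp Euclidean inequality. The convex hull method goes back to Willmore, Chen and Almgren; for varifolds see [Me3] and [Sa]. We give a direct proof for curvature varifolds in any codimension.

**Lemma 6.** *Let $V\ne0$ be a compactly supported integral curvature $m$-varifold in $\mathbb R^S$ without boundary. Then*
$$\int|\bar A|^m\,dV\ge\Lambda_m:=m^{m/2}|\mathbb S^m| .$$

*Proof.* Assume $\bar A\in L^m$. Let $T\subset\mathbb R^S$ be the spatial support of $V$, and put $m'=m/(m-1)$. The support function of $T$ is differentiable almost everywhere. So for almost every $\xi\in\mathbb S^{S-1}$, the function $x\cdot\xi$ has a unique maximum point $x(\xi)$ on $T$. By Fubini's theorem, almost every $\xi$ also satisfies $P\xi\ne0$ $V$-almost everywhere. We consider only such $\xi$.

We claim that for every open $U\subset\mathbb R^S$,
$$\mathcal H^{S-1}\{\xi:x(\xi)\in U\}\le C\int_{\{x\in U\}}|\bar A|^m\,dV.\tag{12}$$

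Suppose $x(\xi)\in U$. Choose $b<x(\xi)\cdot\xi$ such that $u=(x\cdot\xi-b)_+^2$ vanishes on $T\setminus U$. Let
$$R_j=\{2^{-j-1}<|P\xi|\le2^{-j}\},$$
and choose $j\ge0$ maximizing $\int_{R_j}u^{m'}dV$. Put $\rho=2^{-j}$ and $R=(R_{j-1}\cup R_j\cup R_{j+1})\cap\{u>0\}$. Let $\psi=\psi_0(|P\xi|/\rho)$, where $\psi_0\ge0$ is a fixed cutoff supported in $(\frac14,2)$ and equal to $1$ on $[\frac12,1]$.

The gradient $\nabla u$ is a nonnegative multiple of $P\xi$. So (2), with $X=u\psi\,P\xi/|P\xi|$, gives
$$\int\psi|\nabla u|\,dV\le C\rho^{-1}\int_Ru|\bar A|\,dV .$$
Apply (F2) to $u\psi$, and then use Hölder's inequality and the choice of $j$:
$$\|u\|_{L^{m'}(R_j)}\le C\rho^{-1}\int_Ru|\bar A|\,dV\le C\rho^{-1}\|u\|_{L^{m'}(R_j)}\|\bar A\|_{L^m(R)} .$$
Thus $\int_R|\bar A|^m\,dV\ge c\rho^m$.

Define a measure on $\mathbb S^{S-1}$ by
$$\lambda(E)=\int_{\{x\in U\}}|\bar A|^m\,\mathcal H^{S-m-1}(E\cap P^\perp)\,dV .$$
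On $R$, the vector $\xi$ lies within $3\rho$ of the unit sphere of $P^\perp$. Hence $\lambda(B_{4\rho}(\xi))\ge c\rho^{S-1}$. Vitali's covering lemma now gives (12).

By (F1), up to a set of weight zero, $T$ is a disjoint union of Borel sets $T_i\subset\Sigma_i$ with these properties: each point of $T_i$ is a density point of $T_i$ in $\Sigma_i$, has multiplicity at least one, and has the same curvature in $V$ as in $\Sigma_i$. By (12), $x(\xi)\in\bigcup T_i$ for almost every $\xi$.

At such a maximum point, $\xi$ is normal to $\Sigma_i$ and $-\xi\cdot\bar A\ge0$. The map $(x,\xi)\mapsto\xi$ on the unit normal bundle of $\Sigma_i$ has Jacobian $\det(-\xi\cdot\bar A)\le(-\xi\cdot\bar H/m)^m$ there. The area formula yields
$$|\mathbb S^{S-1}|\le c_1\int|\bar H/m|^m\,dV,\qquad c_1=\int_{\mathbb S^{S-m-1}}(\xi_1)_+^m .$$
For the round unit $m$-sphere this computation gives equality, so $c_1=|\mathbb S^{S-1}|/|\mathbb S^m|$. Finally, $|\bar H|^2\le m|\bar A|^2$. ∎

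**Proof of Theorem A.** Small spheres in $\operatorname{int}K$, taken with multiplicity in case (3), show that all the infima are finite. By Lemma 6, every nonzero $V\in CV_m(K)$ satisfies
$$\Lambda_m^{1/m}\le E_m(V)^{1/m}+C|V|^{1/m}.\tag{13}$$
We show that the masses in a minimizing sequence are bounded above and bounded away from zero.

*Case (1).* For every $\epsilon>0$, the hypotheses on $F$ and compactness of $K$ give
$$|q|^2\le\epsilon+C_\epsilon F,\qquad|q|^m\le\epsilon F+C_\epsilon .$$
The first inequality and Theorem B(1) give $|V|\le C\int F\,dV$. The second and (13) give $\Lambda_m\le C\epsilon\int F\,dV+C'_\epsilon|V|$. For small $\epsilon$ this bounds the mass from below.

*Case (2).* The upper bound is Theorem B. The lower bound follows from (13), since the infimum is less than $\Lambda_m$.

*Case (3).* The upper bound is Theorem B, and the lower bound is imposed.

Since $K$ is compact, mass is continuous under varifold convergence. So (F3) gives a minimizer in each case. The upper mass bounds show that its energy is positive. In cases (1) and (2), suppose a minimizer were the sum of two nonzero curvature varifolds. By (F1) the energies would add, so its energy would be at least twice the minimum. Hence minimizers are indecomposable.

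It remains to verify the curvature criterion in (2). As in [KMS], we use small spheres. Suppose the scalar curvature is positive at $x\in\operatorname{int}K$. By averaging, there is an $(m+1)$-plane $Q\subset T_xM$ such that the restriction of the curvature tensor to $Q$ has scalar curvature $\operatorname{scal}_Q>0$. Let $\operatorname{Ric}_Q$ be the Ricci tensor of this restriction.

Near $x$, the submanifold $\exp_xQ$ has second fundamental form $O(r)$ at distance $r$ from $x$. On its geodesic sphere $\Sigma_r$, in the direction $\theta$, the standard expansions give
$$|A|^m=\frac{m^{m/2}}{r^m}\Big(1-\frac{r^2}3\operatorname{Ric}_Q(\theta,\theta)+O(r^3)\Big),$$
$$d\mathrm{vol}=r^m\Big(1-\frac{r^2}6\operatorname{Ric}_Q(\theta,\theta)+O(r^3)\Big)d\theta .$$
Therefore, for small $r$,
$$E_m(\Sigma_r)=\Lambda_m\Big(1-\frac{\operatorname{scal}_Q}{2(m+1)}\,r^2+O(r^3)\Big)<\Lambda_m .\qquad∎$$

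## 7. Proof of Theorem D

Fix $1\le p<2$. For small $r$ we construct $0\neq V\in CV_m(M)$ with
$$E_p(V)\le C\,(r^p+r^{2-p})\,|V| .\tag{14}$$
This proves the first assertion. The second then follows from Lemma 2, taking $p=1$.

We glue many almost geodesic simplices along their faces. The singularities lie in codimension two, where they have finite energy because $p<2$.

**Step 1: simplices.** An *$r$-chart* is a map $r^{-1}\exp_c^{-1}$ with $c\in M$. On bounded sets of such a chart, $r^{-2}g$ is $O(r^2)$-close to the Euclidean metric in $C^3$.

Let $\Delta$ be the standard $m$-simplex, with barycentric coordinates $t_0,\dots,t_m$. Let $\Pi$ be the nearest point projection onto $M$. For $\mathbf x=(x_0,\dots,x_m)\in M^{m+1}$ of diameter $O(r)$, define
$$s_{\mathbf x}(t)=\Pi\Big(\sum t_ix_i\Big).$$
Its restriction to a face depends only on the vertices of that face. The quadratic term of $\exp_c$, viewed in $\mathbb R^S$, is normal to $M$. Hence
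$$\exp_c^{-1}\Pi\Big(\sum t_i\exp_cu_i\Big)=\sum t_iu_i+O(|u|^3),$$
and the same error bound holds for $t$-derivatives. So in an $r$-chart centred within $O(r)$ of the vertices, $s_{\mathbf x}$ is $O(r^2)$-close in $C^3$ to the affine map with the same vertices.

**Step 2: pairing most of the faces.** Fix $\delta>0$ so small that Euclidean $m$-simplices with edge lengths in $[1-4\delta,1+4\delta]$ are uniformly nondegenerate. Choose $0\le\psi\in C_c^\infty(1-\delta,1+\delta)$ with $\psi(1)>0$. On $M^{m+1}$ define
$$\lambda=\prod_{i<j}\psi\big(d(x_i,x_j)/r\big)\,d\mathrm{vol}^{\otimes(m+1)} .$$
Its total mass $|\lambda|$ is comparable to $r^{mn}$.

For tuples whose edge lengths divided by $r$ lie in $(1-3\delta,1+3\delta)$, define $\iota_i\mathbf x$ as follows. Work in the $r$-chart centred at the first vertex other than $x_i$. Replace $x_i$ by $2\operatorname{pr}(x_i)-x_i$, where $\operatorname{pr}$ is the orthogonal projection onto the affine span of the other vertices. The old and new affine simplices lie in one $m$-plane, on opposite sides of their common face.

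Near $\operatorname{spt}\lambda$, the map $\iota_i$ is an involution. It changes edge lengths by $O(r^3)$. It preserves Lebesgue measure in the variable $x_i$ of the chart, so its Jacobian is $1+O(r^2)$. Thus $\lambda_i=\min(\lambda,\iota_{i\#}\lambda)$ is $\iota_i$-invariant, and $|\lambda-\lambda_i|\le Cr^2|\lambda|$.

Choose a Borel map $R:M\to M$ with finite range and $d(Rx,x)\le r^3$. Apply it to tuples vertex by vertex. Put
$$w(\mathbf y)=\lambda\{R\mathbf x=\mathbf y\},\qquad w_i(\mathbf y,\mathbf y')=\lambda_i\{R\mathbf x=\mathbf y,\ R\iota_i\mathbf x=\mathbf y'\}.$$
Then $w_i$ is symmetric, vanishes on the diagonal, and satisfies $\sum_{\mathbf y'}w_i(\mathbf y,\mathbf y')\le w(\mathbf y)$.

For a large number $T$, take $\lceil Tw(\mathbf y)\rceil$ copies of $s_{\mathbf y}$. For each $i$ and each unordered pair $\{\mathbf y,\mathbf y'\}$, pair $\lfloor Tw_i(\mathbf y,\mathbf y')\rfloor$ of the $i$-th faces of copies of $s_{\mathbf y}$ with $i$-th faces of copies of $s_{\mathbf y'}$. Use each face at most once. Let $n_0$ be the total number of simplices. If $T$ is large, at most $Cr^2n_0$ faces remain unpaired.

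**Step 3: paired faces.** Suppose $s$ and $s'$ are paired along $\Delta_0=\{t_0=0\}$, and work in an $r$-chart from Step 2. The two maps agree on $\Delta_0$. They are $O(r^2)$-close in $C^3$ to coplanar affine simplices on opposite sides of a common face.

Let $\partial_0$ be a constant vector field on $\Delta$ with $\partial_0t_0=1$. There is a bounded constant vector $e$, pointing out of $\Delta$ along $\Delta_0$, such that $f=\partial_es'-\partial_0s$ is $O(r^2)$ in $C^2$. With $\chi$ as in §3, replace $s$ by
$$s+\beta f,\qquad\beta=t_0\prod_{j\ge1}\chi(t_0/t_j).$$
On the open face, the new map still agrees with $s'$, and its $\partial_0$-derivative equals $\partial_es'$. So the two pieces have the same tangent planes and opposite conormals there.

Do this on one side of every paired face. Modifications belonging to different faces have disjoint supports off the codimension-two skeleton, and each vanishes near the other open faces. We have
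$$|D\beta|\le C,\qquad|D^2\beta|\le C\sum_{j\geq1}(t_0+t_j)^{-1}.$$
So, in the metric $r^{-2}g$, each modified simplex is a uniformly nondegenerate immersion off that skeleton, and
$$|A|\le Cr^2\sum_{i<j}(t_i+t_j)^{-1}.$$
The sum belongs to $L^p(\Delta)$ because $p<2$. In the metric $g$, each simplex therefore has energy at most $Cr^{m+p}$ and volume at least $cr^m$.

**Step 4: unpaired faces.** Suppose the face $\Delta_0$ of a copy of $s=s_{\mathbf y}$ is unpaired. In an $r$-chart, put $\nu=-\partial_0s$ on $\Delta_0$, and let $\mathbf n$ be a unit normal to the approximating affine simplex. On the open face put $\ell=(\sum_{j\ge1}t_j^{-1})^{-1}$. This function is comparable to the distance from $\partial\Delta_0$, and it satisfies $|D\ell|\le C$ and $|D^2\ell|\le C/\ell$.

Fix a smooth regular curve $c:[0,1]\to\mathbb R^2$ with $c(0)=c(1)=0$ and $c'(0)=(1,0)=-c'(1)$. For a small fixed $\epsilon_0>0$, define the *cap*
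$$u(y,\tau)=s(y)+\epsilon_0\,\ell(y)\big(c_1(\tau)\nu(y)+c_2(\tau)\mathbf n\big),\qquad y\in\operatorname{int}\Delta_0,\ \tau\in[0,1].$$
The vectors $\partial_yu$ and $\ell^{-1}\partial_\tau u$ are bounded and uniformly independent. The quantities $\partial_y^2u$, $\ell^{-1}\partial_y\partial_\tau u$ and $\ell^{-2}\partial_\tau^2u$ are $O(1/\ell)$. So the cap is immersed, its volume element is comparable to $\ell$, and $|A|\le C/\ell$. Since $\int\ell^{1-p}<\infty$, its energy in the metric $g$ is at most $Cr^{m-p}$.

Both ends $\tau=0,1$ of the cap parametrize the unpaired face. At both ends the cap has the tangent plane of $s$ and the opposite conormal.

**Step 5: summation.** Each simplex and each cap satisfies (1), with boundary measure given by its conormals along the open faces. To see this, apply the divergence theorem with a cutoff at distance $\varrho$ from the codimension-two skeleton, or from $\{\ell=0\}$ in the case of a cap. The gradient of the cutoff has integral $O(\varrho)$, so its contribution vanishes as $\varrho\to0$.

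Let $V$ be twice the sum of the simplices, plus the sum of the caps. All boundary terms cancel, so $V\in CV_m(M)$. Its curvature is the weighted average of the curvatures of the pieces. By Jensen's inequality,
$$E_p(V)\le Cn_0\big(r^{m+p}+r^2\,r^{m-p}\big).$$
Since $|V|\ge cn_0r^m$, this proves (14). ∎
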